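\documentclass[reqno]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\sf E}}
\newcommand{\Ent}{{\sf H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The minimum quadratic discrepancy of binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic discrepancy of a binary code measures how evenly the code meets the balls of the Hamming space. Barg showed that its minimum over codes of length $n$ and size $N\le 2^{n-1}$, divided by $2^n/N$, lies between $cn^{-1/2}$ and $Cn^{1/2}$. We determine the order of this minimum for all $N\le 2^{(1-\varepsilon)n}$ and for all $N\ge 2^n/n^{O(1)}$. For the remaining sizes our bounds differ by a factor $O(\sqrt{\log n})$. In particular, at every fixed rate the minimum is of order $2^n/N$, and we bound the constant in terms of the known lower and upper bounds on the distance of binary codes. We also find the exact asymptotic constant in three ranges of $N$. For codes of polynomial size it is a step function of the exponent.
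\end{abstract}
\maketitle

\section{Introduction}
Let $\cX_n=\{0,1\}^n$ be the Hamming space with distance $d(x,y)$. Write $B(x,t)$ for the ball of radius $t$ about $x$ and $V(t)=\sum_{i\le t}\binom ni$ for its volume. The quadratic discrepancy of a code $Z\subset\cX_n$ of size $N$ is
$$
D^{L_2}(Z)=\sum_{t=0}^n\sum_{x\in\cX_n}\Big(\frac{|Z\cap B(x,t)|}{N}-\frac{V(t)}{2^n}\Big)^2 .
$$
This paper is concerned with its minimum $D^{L_2}(n,N)$ over all codes of size $N$. Passing to the complement of $Z$ does not change $N^2D^{L_2}(Z)$, so we assume throughout that $2\le N\le 2^{n-1}$. We put
$$
M=2^n/N,\qquad F(Z)=D^{L_2}(Z)/M,\qquad F(n,N)=D^{L_2}(n,N)/M .
$$

On the sphere, Stolarsky's invariance principle \cite{Stolarsky} expresses the quadratic discrepancy of a set through its pairwise distances. Barg \cite{Barg} developed this principle for finite metric spaces and showed that binary perfect codes minimize discrepancy. He also proved \cite[Cor.~5.3, Thm.~5.5]{Barg} that
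\begin{equation}\label{eq:Barg}
cn^{-1/2}\le F(n,N)\le Cn^{1/2},
\end{equation}
by linear programming and by random choice, respectively. Later work treated $L_p$ discrepancies \cite{BS}, lower bounds for codes of size $O(n^2)$ \cite{BBS}, and the link with smoothing of codes \cite{PB}. The theorem on perfect codes was recently extended to all alphabets \cite{Zab} and given a stability version \cite{GZ}. To our knowledge, \eqref{eq:Barg} has remained the best general estimate. Its two sides differ by a factor of order $n$.

Below, logarithms are to base 2. The constants implied by $\lesssim$ and $\asymp$ are absolute unless a subscript says otherwise. Let $\tau(X)$ be the least integer $t$ with $V(t)\ge X$. The inequalities $(n/t)^t\le V(t)\le (en/t)^t$ give the standard estimate
\begin{equation}\label{eq:tau}
\tau(X)\asymp 1+\frac{\log X}{\log(2n/\log X)},\qquad 2\le X\le 2^n .
\end{equation}

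\begin{theorem}[{\sc Order of the minimum discrepancy}]\label{thm:order}
We have
\begin{align}
F(n,N)&\asymp\sqrt{n/\tau(N)}&&\text{if }N\le 2^{n/2},\label{eq:o1}\\
\sqrt{\tau(M)/n}\lesssim F(n,N)&\lesssim\sqrt{(\log M)/n}&&\text{if }N\ge 2^{n/2},\label{eq:o2}\\
F(n,N)&\asymp_a 1/\sqrt n&&\text{if }N\ge 2^n/n^a,\ a>0.\label{eq:o3}
\end{align}
\end{theorem}

The two sides of \eqref{eq:o2} differ by a factor $O(\sqrt{\log(2n/\log M)})$. Hence \eqref{eq:o1} holds for all $N\le 2^{(1-\varepsilon)n}$, with constants that depend on $\varepsilon$. The order remains undetermined only when $n^{\omega(1)}\le M\le 2^{o(n)}$; we discuss this range in Sec.~\ref{sec:open}. For $N=2^{rn}$, $0<r<1$, we obtain $D^{L_2}(n,N)\asymp_r N^{1/r-1}$, which removes both of the factors $(\log N)^{\pm1/2}$ in \cite[Thm.~5.5]{Barg}.

At a fixed rate we can also bound the constant. Let $h$ be the binary entropy, and let $\delta_{\rm GV}(R)=h^{-1}(1-R)\le\frac12$ be the Gilbert--Varshamov distance. Let $\delta_*(R)$ be the upper bound on the relative distance of codes of rate $R$ due to Alrabiah and Guruswami \cite{AG}, whose definition is recalled in Sec.~\ref{sec:rate}. It improves on both bounds of McEliece et al.\ \cite{MRRW}. In particular,
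\begin{equation}\label{eq:MRRW}
\delta_*(R)\le \tfrac12-\sqrt{u(1-u)},\qquad u=h^{-1}(R).
\end{equation}

\begin{theorem}[{\sc Codes of fixed rate}]\label{thm:rate}
Let $0<r<1$, $N=2^{(r+o(1))n}$, and $\Phi(\delta)=\frac{1-2\delta}{2\pi\sqrt{\delta(1-\delta)}}$. Then
$$
\Phi(\delta_*(1-r))-o(1)\le F(n,N)\le\Phi(\delta_{\rm GV}(1-r))+o(1).
$$
\end{theorem}

For instance, at rate $1/2$ the estimate \eqref{eq:MRRW} already gives $0.255\le F(n,N)\le0.397$ for large $n$. Near the two ends of the range of $N$ we find the constant exactly.

\begin{theorem}[{\sc Exact asymptotics}]\label{thm:exact}
Let $n\to\infty$.

{\rm(a)} If $m\ge1$ is a fixed integer, $N/n^{m-1}\to\infty$ and $N/n^m\to0$, then
$$F(n,N)\sim\frac{\Gamma(2m-\frac12)}{2\pi\,\Gamma(2m)}\sqrt n .$$

{\rm(b)} If $\log N/\log n\to\infty$ and $\log N=n^{o(1)}$, then
$$F(n,N)\sim\frac1{2\pi}\sqrt{\frac{n\log n}{2\log N}} .$$

{\rm(c)} If $M=o(n)$, then $F(n,N)\sim(1-1/M)/\sqrt{2\pi n}$.
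\end{theorem}

For $m=1,2,3$ the value in (a) is $\frac12$, $\frac5{16}$, $\frac{63}{256}$ of the expected value for a random code. In (c) the lower bound is that of \cite[Cor.~5.3]{Barg}, and the construction that meets it is new.

In Sec.~\ref{sec:integral} we write the discrepancy as an integral of a generating function of the dual distance distribution. Lower bounds on this function are derived in Sec.~\ref{sec:lower}. In Sec.~\ref{sec:upper} we construct codes of arbitrary size from random linear codes, BCH codes and Goppa codes. The three theorems are deduced in Sec.~\ref{sec:proofs}.

\section{An integral form of the invariance principle}\label{sec:integral}
For a kernel $f$ on $\cX_n$, let $\langle f\rangle_Z$ be its average over $Z\times Z$. The invariance principle \cite[Thm.~2.1]{Barg} states that
\begin{equation}\label{eq:Stol}
D^{L_2}(Z)=\langle\lambda\rangle_{\cX_n}-\langle\lambda\rangle_Z,\qquad
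\lambda(x,y)=\frac12\sum_{u\in\cX_n}|d(x,u)-d(y,u)| .
\end{equation}
Let $A_j=\frac1N|\{(z,z')\in Z^2: d(z,z')=j\}|$ be the distance distribution of $Z$, and let
$$
S(\xi)=S_Z(\xi)=\frac1N\Big(\sum_{z\in Z}(-1)^{(\xi,z)}\Big)^2,\qquad \xi\in\cX_n .
$$
Then $S(0)=N$ and $\sum_\xi S(\xi)=2^n$. Denote by $b_k$ the average of $S$ over the vectors of weight $|\xi|=k$, so that the numbers $\binom nk b_k/N$ form the dual distance distribution. Put $P_p(\xi)=p^{|\xi|}(1-p)^{n-|\xi|}$ and
\begin{equation}\label{eq:U}
U(p)=\sum_{\xi\ne0}S(\xi)P_p(\xi)=\sum_{k=1}^n b_k\binom nk p^k(1-p)^{n-k}.
\end{equation}
This polynomial is nonnegative on $[0,1]$. Since $\sum_\xi P_p(\xi)(-1)^{(\xi,y)}=(1-2p)^{|y|}$, we also have
\begin{equation}\label{eq:Uprimal}
U(p)=N\big(\langle\theta^{d}\rangle_Z-\langle\theta^{d}\rangle_{\cX_n}\big)
=\sum_{j=0}^n\Big(A_j-\frac1M\binom nj\Big)\theta^j,\qquad\theta=1-2p .
\end{equation}
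Finally, define a measure on $(0,1]$ by
$$
d\nu(p)=\frac{dp}{4\pi p^{3/2}(1-p)^{1/2}},\qquad\text{so that}\quad \nu([p,1])=\frac1{2\pi}\sqrt{\frac{1-p}p},\quad
\nu([\delta,1-\delta])=\Phi(\delta).
$$

\begin{lemma}\label{lem:integral}
For every code $Z$,
\begin{equation}\label{eq:F}
F(Z)=\int_0^1U(p)\,d\nu(p)=\sum_{k=1}^nw_kb_k=2^{-n}\sum_{\xi\ne0}g_{|\xi|}S(\xi),
\end{equation}
where
$$
w_k=\frac n{4\pi}\,\frac{\Gamma(k-\frac12)\Gamma(n-k+\frac12)}{k!\,(n-k)!},\qquad g_k=2^nw_k\Big/\binom nk .
$$
\end{lemma}
\begin{proof}
For uniform $u$, the difference $d(x,u)-d(y,u)$ is a sum of $d(x,y)$ independent random signs. Every integer $s$ satisfies $|s|=\frac1\pi\int_0^\pi\frac{1-\cos s\varphi}{1-\cos\varphi}\,d\varphi$. Therefore
$$
\lambda(x,y)=\frac{2^n}{2\pi}\int_0^\pi\frac{1-(\cos\varphi)^{d(x,y)}}{1-\cos\varphi}\,d\varphi .
$$
Insert this in \eqref{eq:Stol}, substitute $\cos\varphi=1-2p$, and use \eqref{eq:Uprimal}. This gives the first equality. The other two follow by integrating \eqref{eq:U} term by term.
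\end{proof}

{\em Remark:} The two sums in \eqref{eq:F} restate the Krawtchouk expansion in \cite[Thm.~4.4]{Barg}. An equivalent integral formula for its coefficients appears in \cite[Sec.~3]{Zab}.

\smallskip
We record some properties of the coefficients. First, $w_k\asymp nk^{-3/2}(n-k+1)^{-1/2}$. Thus $w_k\gtrsim1/n$ and
\begin{equation}\label{eq:apriori}
\sum_{k=1}^nb_k\lesssim nF(Z).
\end{equation}
Next, taking differences in $d$, one checks that
\begin{equation}\label{eq:W}
W_d:=\sum_{k=d}^nw_k=\frac1{2\pi}\,\frac{\Gamma(d-\frac12)\,\Gamma(n-d+\frac32)}{\Gamma(d)\,\Gamma(n-d+1)} .
\end{equation}
In particular, $W_1\le\sqrt n$ and $W_d\lesssim\sqrt{n/d}$, while $W_d\sim\frac1{2\pi}\sqrt{(n-d)/d}$ if $d\to\infty$ and $n-d\to\infty$. Lastly, the sequence $g_k$ is log-convex and symmetric about $(n+1)/2$, so it is smallest in the middle. By Stirling's formula,
\begin{equation}\label{eq:g}
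g_k\sim\frac{e^{x^2/2}}{\sqrt{2\pi n}},\qquad\text{uniformly for bounded }x=\frac{n-2k}{\sqrt n}.
\end{equation}

\section{Lower bounds}\label{sec:lower}
For a code formed of independent uniform points, each $b_k$, $k\ge1$, has expectation 1. We will show that on a certain interval of $p$, which depends on $N$, a code of small discrepancy cannot have $U(p)$ much below 1.

\subsection{Small codes}
\begin{proposition}\label{prop:small}
Let $m\ge1$ be an integer such that $\kappa:=N(m/n)^m\le1$. Then
$$
F(n,N)\ge\frac{1-\kappa}{2\pi}\Big(\frac{\Gamma(2m-\frac12)}{\Gamma(2m)}\sqrt n-1\Big)\ge\frac{1-\kappa}{2\pi}\Big(\sqrt{\frac n{2m}}-1\Big).
$$
\end{proposition}
\begin{proof}
Let $v(x,y)=1-2d(x,y)/n=\frac1n\sum_i(-1)^{x_i+y_i}$. Each power of $v$ is a nonnegative combination of the kernels $(-1)^{(\xi,x+y)}$. Hence $\langle v^k\rangle_Z\ge\langle v^k\rangle_{\cX_n}$, which is Sidelnikov's inequality \cite{Sid}. Also, $\langle v^{2m}\rangle_{\cX_n}\le(2m-1)!!\,n^{-m}\le(m/n)^m$.

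For $\mu>0$ put $p(\mu)=(1-e^{-2\mu/n})/2$, so that $(1-2p(\mu))^{d}=e^{-\mu}e^{\mu v}$. Let
$$
\psi(v)=e^{-\mu}\sum_{k\ge2m}\frac{(\mu v)^k}{k!}.
$$
For $|v|\le1$ we have $0\le\psi(v)\le v^{2m}\psi(1)$, where the first inequality follows from the Lagrange form of the remainder. Expand \eqref{eq:Uprimal} in powers of $v$ and discard the terms with $k<2m$, which are nonnegative. Keeping only the diagonal in $\langle\psi(v)\rangle_Z$, we obtain
$$
U(p(\mu))\ge N\langle\psi(v)\rangle_Z-N\langle\psi(v)\rangle_{\cX_n}\ge(1-\kappa)\psi(1).
$$
Now $\psi(1)=\Pr(Y\le\mu)$, where $Y$ has density $y^{2m-1}e^{-y}/\Gamma(2m)$ on $(0,\infty)$. Integrating over $0<p<\frac12$ gives
$$
F(Z)\ge(1-\kappa)\,\EE\,\nu([p(Y),\tfrac12])=\frac{1-\kappa}{2\pi}\Big(\EE\sqrt{\coth(Y/n)}-1\Big).
$$
It remains to use $\coth y\ge1/y$ and $\EE Y^{-1/2}=\Gamma(2m-\frac12)/\Gamma(2m)\ge(\EE Y)^{-1/2}=(2m)^{-1/2}$.
\end{proof}

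\subsection{Large codes}
Here we bound the first terms of \eqref{eq:Uprimal} using $A_j\ge0$, and control the others by evaluating $U$ at complex points.

\begin{proposition}\label{prop:large}
For all $N\le2^{n-1}$ we have $F(n,N)\gtrsim\sqrt{\tau(M)/n}$.
\end{proposition}
\begin{proof}
Let $s=\tau(M)\ge1$ and $\varrho=\frac12\sqrt{s/n}\le\frac12$, and write $U(\frac{1-\theta}2)=\sum_jc_j\theta^j$. For complex $\theta$ with $|\theta|=\varrho$ put $\alpha=|1-\theta|/2$ and $\beta=|1+\theta|/2$. Then
$$
(\alpha+\beta)^n\le(1+\varrho^2)^{n/2}\le e^{s/8},\qquad\frac14\le\frac\alpha{\alpha+\beta}\le\frac34 .
$$
Binomial probabilities with parameter in $[\frac14,\frac34]$ are $O(n^{-1/2})$, so $\binom nk\alpha^k\beta^{n-k}\lesssim e^{s/8}/\sqrt n$ for all $k$. By \eqref{eq:U}, \eqref{eq:apriori} and Cauchy's estimate, there is an absolute constant $C_0$ such that
$$
|c_j|\le C_0\sqrt n\,F(Z)\,e^{s/8}\varrho^{-j}.
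$$

Now let $0\le\theta\le\varrho/2$. Since $(e^{1/8}/2)^s\le s^{-1/2}$, we get
$$
\sum_{j\ge s}|c_j|\theta^j\le2C_0\sqrt n\,F(Z)(e^{1/8}/2)^s\le C_0F(Z)/\varrho .
$$
On the other hand, $A_0=1$, $A_j\ge0$ and $V(s-1)<M$. Thus \eqref{eq:Uprimal} gives
$$
\sum_{j<s}c_j\theta^j\ge1-\frac{1+\theta(M-1)}M=(1-\theta)\Big(1-\frac1M\Big)\ge\frac38 .
$$
So $U(p)\ge\frac38-C_0F(Z)/\varrho$ for $\frac12-\frac\varrho4\le p\le\frac12$. The density of $\nu$ is at least $1/\pi$ on this interval. Hence $4\pi F(Z)\ge\frac38\varrho-C_0F(Z)$, and $F(Z)\gtrsim\varrho$.
\end{proof}

\subsection{Codes of fixed rate}\label{sec:rate}
If $Z$ is linear, then $U(p)/N$ is the probability of undetected error of the dual code. The exponent of this probability was bounded in \cite{AB,Litsyn}. We need an estimate accurate to a factor $1+o(1)$, and we obtain it from the channels used in \cite{AG}.

A {\em symmetric channel} is a pair of density matrices $\sigma_0$ and $\sigma_1=J\sigma_0J$ of finite size, where $J$ is unitary and $J^2=I$. The matrix $\bar\sigma=(\sigma_0+\sigma_1)/2$ commutes with $J$, and after restricting to its support we may assume that it is invertible. With $\Ent(\sigma)=-\Tr\sigma\log\sigma$, put
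$$
\chi=\Ent(\bar\sigma)-\Ent(\sigma_0),\qquad p_0=\tfrac12\Tr\big(\sigma_0\bar\sigma^{-1/2}\sigma_1\bar\sigma^{-1/2}\big).
$$
These are the Holevo capacity and the error rate of the pretty good measurement. Define $\delta_*(R)$ as the infimum of $p_0$ over the symmetric channels with $\chi<R$. By \cite[Thm.~1]{AG}, it bounds the asymptotic relative distance of codes of rate $R$; our proof does not use this fact. If $\sigma_0$ is the projection on $(\sqrt{1-u},\sqrt u)$ and $J={\rm diag}(1,-1)$, then $\chi=h(u)$ and $p_0=\frac12-\sqrt{u(1-u)}$. This gives \eqref{eq:MRRW}.

A real function on $\cX_n$ is called {\em radial} if it depends only on the weight, and {\em positive definite} if its Fourier coefficients are nonnegative. The next lemma lowers the value of $P_p$ at zero while preserving both properties. The truncation in its proof is the usual one by typical projections; see \cite{Winter}.

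\begin{lemma}\label{lem:T}
Fix a symmetric channel, a number $p$ with $p_0\le p<\frac12$, and $\varepsilon>0$. There is $c>0$ such that for every $n$ some radial positive definite function $T$ on $\cX_n$ satisfies
$$
T(0)\le2^{-n(1-\chi-2\varepsilon)},\qquad\sum_\xi|T(\xi)-P_p(\xi)|\le6e^{-cn}.
$$
\end{lemma}
\begin{proof}
It suffices to treat $p=p_0$. Indeed, $P_p=P_{p_0}*P_u$ for some $0\le u<\frac12$. Convolution with $P_u$ preserves all the required properties, because $P_u$ is a radial positive definite probability distribution and $|T|\le T(0)$.

Let $\rho=\sigma_0^{\otimes n}$, $\omega=\bar\sigma^{\otimes n}$ and $J_\xi=J^{\xi_1}\otimes\dots\otimes J^{\xi_n}$. Then $\omega=2^{-n}\sum_\xi J_\xi\rho J_\xi$, and $\omega$ commutes with every $J_\xi$. For Hermitian matrices $X,Y$ put $\tilde X=\omega^{-1/4}X\omega^{-1/4}$ and
$$
T_{X,Y}(\xi)=2^{-n}\Tr(\tilde XJ_\xi\tilde YJ_\xi)=\Tr(XE_\xi(Y)),\qquad
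E_\xi(Y)=2^{-n}\omega^{-1/2}J_\xi YJ_\xi\,\omega^{-1/2}.
$$
This expression is bilinear and symmetric in $X,Y$. The function $T_{X,X}$ is positive definite, since $2^nT_{X,X}(\xi+\eta)$ is the Gram matrix of the matrices $J_\xi\tilde XJ_\xi$. Moreover $T_{\rho,\rho}=P_{p_0}$, because both sides factor over the coordinates and they agree for $n=1$.

Let $\rho_1$ be obtained from $\rho$ by replacing its eigenvalues greater than $2^{-n(\Ent(\sigma_0)-\varepsilon)}$ with zero. Let $\Pi$ be the spectral projection of $\omega$ for the eigenvalues that are at least $2^{-n(\Ent(\bar\sigma)+\varepsilon)}$. Set $\rho'=\Pi\rho_1\Pi$ and $T=T_{\rho',\rho'}$. All these matrices are invariant under permutations of the tensor factors, so $T$ is radial. Further,
$$
T(0)\le2^{-n}\|\omega^{-1/4}\Pi\|^4\Tr\rho_1^2\le2^{-n}\,2^{n(\Ent(\bar\sigma)+\varepsilon)}\,2^{-n(\Ent(\sigma_0)-\varepsilon)},
$$
which is the first claim.

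By Hoeffding's inequality, $\Tr(\rho-\rho_1)$ and $\Tr\omega(I-\Pi)$ are at most $e^{-2cn}$ for some $c>0$. As $\Pi$ commutes with every $J_\xi$, we have $\Tr\rho(I-\Pi)=\Tr\omega(I-\Pi)$. The Cauchy--Schwarz inequality then gives $\|(I-\Pi)\rho\|_1\le e^{-cn}$ in the trace norm. From
$$
\rho-\rho'=(I-\Pi)\rho+\Pi\rho(I-\Pi)+\Pi(\rho-\rho_1)\Pi
$$
we conclude that $\|\rho-\rho'\|_1\le3e^{-cn}$. For $Y=\rho$ and for $Y=\rho'$, the matrices $E_\xi(Y)$ are positive semidefinite and their sum is at most $I$; in the second case we use $\rho'\le\Pi\rho\Pi$. For these $Y$ it follows that $\sum_\xi|T_{X,Y}(\xi)|\le\|X\|_1$. Since $P_{p_0}-T=T_{\rho-\rho',\rho}+T_{\rho-\rho',\rho'}$, the second claim follows.
\end{proof}

\begin{proposition}\label{prop:rate}
If $N=2^{(r+o(1))n}$, $0<r<1$, then $\liminf F(n,N)\ge\Phi(\delta_*(1-r))$.
\end{proposition}
\begin{proof}
Let $Z$ be a minimizer. By \eqref{eq:Barg} and \eqref{eq:apriori}, $\max_{k\ge1}b_k=O(n^{3/2})$. A function $T(\xi)=\sum_y\widehat T(y)(-1)^{(\xi,y)}$ with $\widehat T\ge0$ satisfies Delsarte's inequality
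\begin{equation}\label{eq:Delsarte}
\sum_{\xi\ne0}S(\xi)T(\xi)=\frac{2^n}N\sum_{z,z'\in Z}\widehat T(z+z')-NT(0)\ge\sum_\xi T(\xi)-NT(0).
\end{equation}
Fix a channel with $\chi<1-r$ and $p_0<\frac12$. Fix $p\in(p_0,\frac12)$ and take $T$ from Lemma~\ref{lem:T} with $2\varepsilon<1-r-\chi$. The right-hand side of \eqref{eq:Delsarte} tends to 1. Since $T-P_p$ is radial, the left-hand side differs from $U(p)$ by at most $6e^{-cn}\max_{k\ge1}b_k=o(1)$. Thus $U(p)\ge1-o(1)$.

The function $T(\xi)+T(\xi+1^n)$ is also radial and positive definite, and its value at zero is at most $2T(0)$. The same argument applied to it gives $U(p)+U(1-p)\ge2-o(1)$.

The density $f$ of $\nu$ satisfies $f(p)\ge f(1-p)$ for $p\le\frac12$, and
$$
F(Z)\ge\int_{p_0}^{1/2}\Big[\big(f(p)-f(1-p)\big)U(p)+f(1-p)\big(U(p)+U(1-p)\big)\Big]dp .
$$
By Fatou's lemma, $\liminf F(Z)\ge\nu([p_0,1-p_0])=\Phi(p_0)$. Now let $p_0$ approach $\delta_*(1-r)$.
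\end{proof}

\section{Upper bounds}\label{sec:upper}
\subsection{From linear codes to codes of any size}
To handle values of $N$ that are not powers of 2, we use initial segments of a linearly generated ordering of $\cX_n$, as in the theory of digital sequences \cite{Nied}. Let $\bar g(E)$ denote the average of $g_{|\xi|}$ over $\xi\in E$, with $\bar g(\emptyset)=0$.

\begin{lemma}\label{lem:anyN}
For any linear codes $\{0\}\ne C\subseteq C'\subseteq\cX_n$,
$$
F(n,N)\le\Big(1-\frac1M\Big)\bar g(C\setminus\{0\})+\frac M{|C|}\,\bar g(C'\setminus C)+\frac M{|C'|}\sqrt n .
$$
\end{lemma}
\begin{proof}
Let $Z_0$ consist of the first $N$ points of $\cX_n$ in lexicographic order, and let $E_j$ be the span of the first $j$ unit vectors. If $u\in E_i\setminus E_{i-1}$, then $(-1)^{(u,x)}$ is constant on consecutive blocks of $2^{n-i}$ points, and these blocks cancel in consecutive pairs. Hence $S_{Z_0}(u)\le4^{n-i}/N$. There are $2^{i-1}$ such vectors $u$. Together with Parseval's identity, this gives
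\begin{equation}\label{eq:mass}
2^{-n}\sum_{u\notin E_j}S_{Z_0}(u)\le\frac M{2|E_j|},\qquad 2^{-n}\sum_{u\ne0}S_{Z_0}(u)=1-\frac1M .
\end{equation}

Let $j=\dim C$ and $j'=\dim C'$. Choose $\Psi$ uniformly among the invertible matrices with $\Psi E_j=C$ and $\Psi E_{j'}=C'$. The code $Z=\{x:\Psi^Tx\in Z_0\}$ has size $N$, and $S_Z(\Psi u)=S_{Z_0}(u)$. For a fixed $u$ in $E_j\setminus\{0\}$, $E_{j'}\setminus E_j$ or $\cX_n\setminus E_{j'}$, the vector $\Psi u$ is uniform in $C\setminus\{0\}$, $C'\setminus C$ or $\cX_n\setminus C'$, respectively. The last set is empty or has at least $2^{n-1}$ points, so $\bar g(\cX_n\setminus C')\le2W_1\le2\sqrt n$. Now take the expectation of the last sum in \eqref{eq:F} and apply \eqref{eq:mass}.
\end{proof}

\begin{corollary}\label{cor:H}
Let $H$ be a binary $\ell\times n$ matrix with $2^\ell\le N$, and let $\pi_k$ be the proportion of vectors of weight $k$ that lie in its kernel. Then
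$$
F(n,N)\le2^\ell\sum_{k=1}^nw_k\pi_k+\frac{2^\ell}N\sqrt n .
$$
\end{corollary}
\begin{proof}
Take $C=C'=\ker H$, so that $|C|\ge2^{n-\ell}\ge M$. We have $\bar g(C\setminus\{0\})=\frac{2^n}{|C|-1}\sum_kw_k\pi_k$ and $(1-1/M)/(|C|-1)\le1/|C|\le2^{\ell-n}$.
\end{proof}

\subsection{Random linear codes}
The Gilbert--Varshamov argument removes the extreme weights from the kernel.

\begin{proposition}\label{prop:GV}
Let $n\ge5$, $N>n^2$ and $d=\tau(N/n^2)$. Then $1\le d\le n/2$ and
$$
F(n,N)\le\frac n{n-4}\sum_{k=d}^{n-d}w_k+\frac1{\sqrt n}.
$$
\end{proposition}
\begin{proof}
The bounds on $d$ follow from $V(0)=1$ and $V(\lfloor n/2\rfloor)\ge2^{n-1}$. Choose $\ell$ with $N/(2n)<2^\ell\le N/n$, and let $H$ be uniformly random. Each nonzero vector lies in $\ker H$ with probability $2^{-\ell}$. Fewer than $2V(d-1)<2N/n^2$ nonzero vectors have weight outside $[d,n-d]$. Hence, with probability at least $1-4/n$, none of them lies in the kernel. Conditionally on this event, the expectation of $2^\ell\pi_k$ is at most $n/(n-4)$ for $d\le k\le n-d$ and is zero for the other $k\ge1$. Apply Corollary~\ref{cor:H}.
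\end{proof}

\subsection{Large codes}
The remaining constructions are algebraic. Let $q$ be a power of 2 and let $\tr:\FF_q\to\FF_2$ be the trace. Consider the maps from $\FF_q$ to $\FF_q^j$ given by
$$
\phi_j(\alpha)=(\alpha,\alpha^3,\dots,\alpha^{2j-1}),\qquad\phi_G(\alpha)=\frac1{G(\alpha)}(1,\alpha,\dots,\alpha^{j-1}),
$$
where $G\in\FF_q[x]$ is monic and irreducible of degree $j\ge2$. We regard their values also as binary vectors of length $j\log q$. They are the columns of parity-check matrices of BCH codes and Goppa codes. We use three classical facts.

\begin{enumerate}
\item[(B)] The sum of $\phi_j$ over a nonempty set of at most $2j$ nonzero elements is nonzero (the BCH bound, \cite[Ch.~9]{MS}).
\item[(G)] Let $\cA\subset\FF_q$ and $L_\cA(x)=\prod_{\alpha\in\cA}(x-\alpha)$. The sum of $\phi_G$ over $\cA$ vanishes if and only if $G$ divides the derivative $L_\cA'$ \cite[Ch.~12, \S3]{MS}.
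\item[(W)] For $\phi=\phi_j$ or $\phi=\phi_G$ and every nonzero $y\in\FF_q^j$, we have $\big|\sum_{\alpha\in\FF_q}(-1)^{\tr(y\cdot\phi(\alpha))}\big|\le2j\sqrt q$ (Weil's bound; see \cite[Ch.~9, \S9]{MS} and \cite{MM}).
\end{enumerate}

\begin{proposition}\label{prop:dense}
If $M\le n^a$, then $F(n,N)\lesssim_a1/\sqrt n$. If $M=o(n)$, then $F(n,N)\le(1-1/M+o(1))/\sqrt{2\pi n}$.
\end{proposition}
\begin{proof}
We may assume that $n$ is large in terms of $a$. Let $K=\lceil(a+1)\log n\rceil$ and $t=\lceil4K/\log n\rceil=O_a(1)$. Split the coordinates into blocks whose lengths are the distinct powers of 2 in the binary expansion of $n$.

We encode $u\in\FF_2^K$ linearly, block by block. For a block of length $q\ge n^{1/4}$, append zeros to $u$ to reach length $t\log q$, and read consecutive groups of $\log q$ bits as the coordinates of a vector $y\in\FF_q^t$. Fill the block with the bits $\tr(y\cdot\phi_t(\alpha))$, $\alpha\in\FF_q$. The shorter blocks have total length less than $2n^{1/4}$, and we fill them with zeros.

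Suppose that $u\ne0$ is supported on the first $j$ coordinates. On a block with $q\ge\max(2^j,n^{1/4})$ only $y_1$ is nonzero, so this block is exactly balanced. Applying (W) to the other long blocks and summing a geometric series, we find that the codeword $\xi$ satisfies
\begin{equation}\label{eq:balanced}
\big|n-2|\xi|\big|\lesssim_a n^{1/4}+\sqrt{\min(2^j,n)} .
\end{equation}
In particular $\xi\ne0$. We obtain linear codes $C_1\subset\dots\subset C_K$ with $|C_j|=2^j$ such that \eqref{eq:balanced} holds on $C_j\setminus\{0\}$. By \eqref{eq:g}, $g_{|\xi|}\lesssim_an^{-1/2}$ on $C_K\setminus\{0\}$. Lemma~\ref{lem:anyN} with $C=C'=C_K$ proves the first claim.

For the second claim take $a=1$, $C'=C_K$, and $C=C_j$ with $2^j\asymp\sqrt{Mn}=o(n)$. Then $\bar g(C\setminus\{0\})\sim1/\sqrt{2\pi n}$ by \eqref{eq:g} and \eqref{eq:balanced}. The other two terms in Lemma~\ref{lem:anyN} are $o(n^{-1/2})$.
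\end{proof}

\subsection{Small codes}
From now on $q$ is the power of 2 with $100n\le q<200n$. Let $(\alpha_1,\dots,\alpha_n)$ be a uniformly random sequence of distinct elements of $\FF_q$, and let $\cA_k$ be a uniformly random $k$-subset of $\FF_q$. We begin with a binomial approximation of the kind familiar for BCH codes; cf.\ \cite{KL}.

\begin{lemma}\label{lem:binomial}
Let $\phi=\phi_j$ or $\phi=\phi_G$ with $\deg G=j$, where $1\le j<\sqrt q/10$. If $0<\eta\le2$ and $(2+\eta)j\le k\le n$, then
$$
\Big|\,q^j\Pr\Big(\sum_{\alpha\in\cA_k}\phi(\alpha)=0\Big)-1\Big|\le\big((10j)^4q^{-\eta/2}\big)^j .
$$
\end{lemma}
\begin{proof}
For $y\in\FF_q^j$ let $e_k(y)$ be the coefficient of $z^k$ in $\prod_{\alpha\in\FF_q}(1+(-1)^{\tr(y\cdot\phi(\alpha))}z)$. By orthogonality of characters, the left-hand side equals $|\sum_{y\ne0}e_k(y)|/\binom qk$.

Let $y\ne0$, $\gamma=\max(2j,\sqrt k)/\sqrt q$, and $|z|=k/(\gamma q)$. By (W) and the inequality of arithmetic and geometric means, the modulus of the product is at most $(1+2\gamma|z|+|z|^2)^{q/2}\le e^{3k/2}$. Cauchy's estimate and $\binom qk\ge(q/k)^k$ give
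$$
|e_k(y)|\Big/\binom qk\le(5\gamma)^k=\max\big\{(10j/\sqrt q)^k,\,(25k/q)^{k/2}\big\}.
$$
Both terms on the right decrease for real $k\in[1,n]$. At $k=(2+\eta)j\le4j^2$ the maximum equals the first term. Summing over $y$ completes the proof.
\end{proof}

BCH codes with about $n^{m-1}$ syndromes exclude the weights up to $2m-2$. To meet Proposition~\ref{prop:small} we must also exclude the weight $2m-1$, without enlarging the higher weights. The following construction does this. It is due to Alon \cite{Alon} and Alon and Kahale \cite{AK}, who used it for pseudorandom graphs without short odd cycles. We include the proof for completeness.

\begin{lemma}\label{lem:Alon}
For every $m\ge1$ and $\varepsilon>0$ there is a random vector $v$ in some space $\FF_2^l$ with the following property. For independent copies $v_i$ of $v$, the probability that $v_1+\dots+v_k=0$ is zero for odd $k<2m$, and is at most $(1+\varepsilon)2^{-l}$ for all $k\ge2m$.
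\end{lemma}
\begin{proof}
Let $s=2m-1$, let $Q$ be a large power of 2, and put $2^l=Q^s$. For $i=0,1$ let $Y_i=\{\beta\in\FF_Q\setminus\{0\}:\tr\beta^{2s+1}=i\}$. Set $v=\phi_s(\beta_0)+\phi_s(\beta_1)$, where $\beta_0,\beta_1$ are independent and $\beta_i$ is uniform in $Y_i$.

If $k\le s$ is odd, then $v_1+\dots+v_k$ is a sum of at most $2s$ values of $\phi_s$, and some element of $Y_0$ occurs in it an odd number of times. By (B), the sum is nonzero.

On nonzero elements, the indicator of $Y_i$ is $\frac12(1+(-1)^{i+\tr\beta^{2s+1}})$. Thus (W) shows that $|Y_i|=Q/2+O_m(\sqrt Q)$, and that every nontrivial character of $\FF_Q^s$ has mean $O_m(Q^{-1/2})$ at $\phi_s(\beta_i)$. Its mean at $v$ is therefore $O_m(Q^{-1})$. For $k\ge2m$, Fourier inversion gives $Q^s\Pr(v_1+\dots+v_k=0)\le1+O_m(Q^{s-2m})=1+O_m(Q^{-1})$.
\end{proof}

\begin{proposition}\label{prop:poly}
If $m\ge1$ is fixed and $N/n^{m-1}\to\infty$, then $F(n,N)\le(1+o(1))W_{2m}$.
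\end{proposition}
\begin{proof}
Fix $\varepsilon>0$. Let the $i$th column of $H$ be $(\phi_{m-1}(\alpha_i),v_i)$, where the $v_i$ come from Lemma~\ref{lem:Alon} and are independent of the $\alpha_i$. For $m=1$ the first component is absent. Then $2^\ell=q^{m-1}2^l=o(N)$.

For $1\le k<2m$ we have $\pi_k=0$, by Lemma~\ref{lem:Alon} if $k$ is odd and by (B) if $k$ is even. For $k\ge2m$, Lemma~\ref{lem:Alon} and (if $m\ge2$) Lemma~\ref{lem:binomial} with $j=m-1$, $\eta=2/j$ give $2^\ell\EE\pi_k\le1+\varepsilon+o(1)$, uniformly in $k$. By Corollary~\ref{cor:H},
$$F(n,N)\le(1+\varepsilon+o(1))W_{2m}+o(\sqrt n).$$
This suffices, since $W_{2m}\asymp_m\sqrt n$ and $\varepsilon$ is arbitrary.
\end{proof}

When $j$ grows, Lemma~\ref{lem:binomial} says nothing about the weights just above $2j$. We handle them by averaging over Goppa codes of several degrees. Counting the irreducible factors of $L_\cA'$ is the classical way to show that Goppa codes meet the Gilbert--Varshamov bound \cite[Ch.~12]{MS}. We sharpen this count by subtracting the contribution of the factors of small degree, as in Chebyshev's method for large prime factors.

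\begin{proposition}\label{prop:Goppa}
If $\log N/\log n\to\infty$ and $\log N=n^{o(1)}$, then $F(n,N)\le\frac{1+o(1)}{2\pi}\sqrt{\frac{n\log n}{2\log N}}$.
\end{proposition}
\begin{proof}
Let $t=\lfloor\log(N/n)/\log q\rfloor$. Then $t\sim\log N/\log n$, $t\to\infty$ and $t=n^{o(1)}$. Fix $0<\varepsilon<\frac12$ and put $\eta=\varepsilon^2$. For $j\ge2$ and $1\le k\le n$ let
$$
a(j,k)=q^j\Pr\big(G\text{ divides }L'_{\cA_k}\big),
$$
where $G$ is independent of $\cA_k$ and uniform among the $I_j$ monic irreducible polynomials of degree $j$. By (G) and Lemma~\ref{lem:binomial},
\begin{equation}\label{eq:a1}
a(j,k)=1+o(1)\quad\text{uniformly for }2\le j\le2t,\ (2+\eta)j\le k\le n .
\end{equation}

In characteristic 2, the polynomial $L'_{\cA_k}$ is a nonzero square of degree less than $k$. So the degrees of its distinct irreducible factors add up to less than $k/2$. It follows that $a(j,k)=0$ for $k\le2j$, and that $\sum_{j\ge2}jI_jq^{-j}a(j,k)\le k/2$. Since $jI_j\ge q^j-2q^{j/2}$, we obtain
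$$\sum_{j\ge2}a(j,k)\le(1+o(1))\frac k2 .$$
For $k\le3t$, subtract the terms covered by \eqref{eq:a1}. For large $n$ this leaves
\begin{equation}\label{eq:a2}
\sum_{j\ge2,\ j>k/(2+\eta)}a(j,k)\le\frac k2-\frac k{2+\eta}+o(t)\le\eta t .
\end{equation}

Let $\cJ$ be the set of integers $j$ with $(1-\varepsilon)t<j\le t$, so that $|\cJ|\ge\varepsilon t$. If $k>3t$, then \eqref{eq:a1} covers all $j\in\cJ$. Thus \eqref{eq:a1} and \eqref{eq:a2} give, uniformly in $k\le n$,
$$
\frac1{|\cJ|}\sum_{j\in\cJ}a(j,k)\le1+\varepsilon+o(1),
$$
and the left-hand side is zero for $k\le2(1-\varepsilon)t$.

Choose $j\in\cJ$ uniformly, then choose $G$ of degree $j$, and let $H$ have the columns $\phi_G(\alpha_i)$. Then $2^\ell=q^j\le N/n$, and $\EE[2^\ell\pi_k]$ is the average just estimated. Corollary~\ref{cor:H} yields
$$
F(n,N)\le(1+\varepsilon+o(1))\,W_{\lceil2(1-\varepsilon)t\rceil}+\frac1{\sqrt n}=\frac{1+\varepsilon+o(1)}{2\pi}\sqrt{\frac n{2(1-\varepsilon)t}} .
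$$
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
Since $F(n,N)>0$, we may assume that $n$ is large. Propositions~\ref{prop:large} and~\ref{prop:dense} give \eqref{eq:o3} and the lower bound in \eqref{eq:o2}.

Let $N\le2^{n/2}$ and $t=\tau(N)$. If $t\le n/22$, apply Proposition~\ref{prop:small} with $m=2t$. Here $\kappa\le(en/t)^t(2t/n)^{2t}=(4et/n)^t\le\frac12$, so $F(n,N)\gtrsim\sqrt{n/t}$. If $t>n/22$, then $\tau(M)\ge t$, and Proposition~\ref{prop:large} gives $F(n,N)\gtrsim1$. This proves the lower bound in \eqref{eq:o1}.

For $N\le n^4$ we have $t=O(1)$, and the upper bound in \eqref{eq:o1} follows from \eqref{eq:Barg}. Otherwise $N/n^2\ge\sqrt N$, so $d=\tau(N/n^2)\asymp t$ by \eqref{eq:tau}. Proposition~\ref{prop:GV} gives $F(n,N)\lesssim W_d+n^{-1/2}\lesssim\sqrt{n/t}$.

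It remains to prove the upper bound in \eqref{eq:o2}. By \eqref{eq:o3} we may assume that $M\ge n$. Now $d=\tau(N/n^2)\gtrsim n$, so $w_k\lesssim1/n$ for $d\le k\le n-d$. Hoeffding's inequality gives $N/n^2\le V(d)\le2^ne^{-(n-2d)^2/(2n)}$, whence $n-2d\le\sqrt{2n\ln(Mn^2)}\lesssim\sqrt{n\log M}$. Proposition~\ref{prop:GV} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound is Proposition~\ref{prop:rate}. In Proposition~\ref{prop:GV} we have $d/n\to\delta:=h^{-1}(r)=\delta_{\rm GV}(1-r)$. By \eqref{eq:W}, the sum there equals $W_d-W_{n-d+1}$ and tends to $\Phi(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (a) follows from Propositions~\ref{prop:small} and~\ref{prop:poly} together with \eqref{eq:W}.

In (b), the upper bound is Proposition~\ref{prop:Goppa}. For the lower bound use Proposition~\ref{prop:small} with $m=\lceil\log(nN)/\log(n/\log N)\rceil\sim\log N/\log n$. For large $n$ we have $m\le\log N$, so $\kappa\le1/n$ and $n/m\to\infty$.

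In (c), the upper bound is Proposition~\ref{prop:dense}. By \eqref{eq:F}, every code satisfies $F(Z)\ge(1-1/M)\min_kg_k$, and $\min_kg_k\sim1/\sqrt{2\pi n}$ by \eqref{eq:g}.
\end{proof}

\section{Open questions}\label{sec:open}
We have not determined the order of $F(n,N)$ for $n^{\omega(1)}\le M\le2^{o(n)}$. The factor $\sqrt{\log(2n/\log M)}$ left in \eqref{eq:o2} is the same as the one that separates the Gilbert--Varshamov bound from the bound of \cite{MRRW} for codes of size $M$ whose distances are all close to $n/2$.

The two problems are directly related. Suppose that a linear code with at least $nM$ words has all its nonzero weights within $\Delta$ of $n/2$, where $\sqrt n\le\Delta\le n/4$. Suppose also that on these weights its weight distribution is at most a constant multiple of the binomial one. Then Corollary~\ref{cor:H} gives $F(n,N)=O(\Delta/n)$. Thus a proof that the upper bound in \eqref{eq:o2} is tight would rule out such codes with $\Delta=o(\sqrt{n\log M})$. For polynomial $M$ it is the lower bound that is tight, by \eqref{eq:o3}.

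We also do not know whether $F(n,N)$ has a limit at a fixed rate. The exact constant is likewise open at the transition points $N\asymp n^m$ of Theorem~\ref{thm:exact}(a).

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, ``Explicit Ramsey graphs and orthonormal labelings,'' \emph{Electron. J. Combin.}, vol.~1, R12, 1994.

\bibitem{AK} N.~Alon and N.~Kahale, ``Approximating the independence number via the $\vartheta$-function,'' \emph{Math. Programming}, vol.~80, pp.~253--264, 1998.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.

\bibitem{AB} A.~Ashikhmin and A.~Barg, ``Binomial moments of the distance distribution: bounds and applications,'' \emph{IEEE Trans. Inform. Theory}, vol.~45, pp.~438--452, 1999.

\bibitem{Barg} A.~Barg, ``Stolarsky's invariance principle for finite metric spaces,'' \emph{Mathematika}, vol.~67, pp.~158--186, 2021; arXiv:2005.12995.

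\bibitem{BBS} A.~Barg, P.~Boyvalenkov, and M.~Stoyanova, ``Bounds for the sum of distances of spherical sets of small size,'' arXiv:2105.03511, 2021.

\bibitem{BS} A.~Barg and M.~Skriganov, ``Bounds for discrepancies in the Hamming space,'' arXiv:2007.09721, 2020.

\bibitem{GZ} V.~Grishin and A.~L.~Zabokritskiy (Yohananov), ``Quantitative tiling stability from quadratic discrepancy in Hamming spaces,'' arXiv:2608.25716, 2026.

\bibitem{KL} I.~Krasikov and S.~Litsyn, ``On spectra of BCH codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~41, pp.~786--788, 1995.

\bibitem{Litsyn} S.~Litsyn, ``New upper bounds on error exponents,'' \emph{IEEE Trans. Inform. Theory}, vol.~45, pp.~385--398, 1999.

\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The Theory of Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey, and L.~R.~Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inform. Theory}, vol.~23, pp.~157--166, 1977.

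\bibitem{MM} C.~J.~Moreno and O.~Moreno, ``Exponential sums and Goppa codes: I,'' \emph{Proc. Amer. Math. Soc.}, vol.~111, pp.~523--531, 1991.

\bibitem{Nied} H.~Niederreiter, \emph{Random Number Generation and Quasi-Monte Carlo Methods}. Philadelphia: SIAM, 1992.

\bibitem{PB} M.~Pathegama and A.~Barg, ``Smoothing of binary codes, uniform distributions, and applications,'' arXiv:2308.11009, 2023.

\bibitem{Sid} V.~M.~Sidelnikov, ``On mutual correlation of sequences,'' \emph{Soviet Math. Dokl.}, vol.~12, pp.~197--201, 1971.

\bibitem{Stolarsky} K.~B.~Stolarsky, ``Sums of distances between points on a sphere. II,'' \emph{Proc. Amer. Math. Soc.}, vol.~41, pp.~575--582, 1973.

\bibitem{Winter} A.~Winter, ``Coding theorem and strong converse for quantum channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~45, pp.~2481--2485, 1999.

\bibitem{Zab} A.~L.~Zabokritskiy (Yohananov), ``Perfect codes as exact minimizers of quadratic discrepancy in $q$-ary Hamming spaces,'' arXiv:2608.01134, 2026.
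\end{thebibliography}
\end{document}
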